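\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MM}{\mathsf{MM}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{r_{\max}}
\newcommand{\Test}{\textnormal{\textsc{TestNeighborhoods}}}
\newcommand{\Sample}{\textnormal{\textsc{SampleDiamond}}}
\newcommand{\Scan}{\textnormal{\textsc{ScanCliques}}}

\title{Witness-Sensitive Diamond Detection:\\ Optimal Time for Many Witnesses and a Barrier for Few}
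\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to find an induced diamond ($K_4$ minus an edge) in an $n$-vertex graph that contains $t$ of them. Censor-Hillel, Even, Vassilevska Williams and Wallheimer (2026) gave an algorithm that runs in time $\tO(\min(n^{2.425}/t^{0.25}+n^2,\,n^\omega))$. They also proved a conditional lower bound of $\MM(n,n,n/\sqrt t)$, the time to multiply an $n\times n$ matrix by an $n\times n/\sqrt t$ matrix.

We give an algorithm that, for every $t\ge\sqrt n$, is as fast as the fastest known algorithm for this product, up to a factor $n^{o(1)}$. In particular, it takes time $n^{2+o(1)}$ once $t\ge n$. For $t\le \sqrt n$ it takes time $\min(n^{9/4},\,n^{29/12}/t^{2/3})\cdot n^{o(1)}$. This is polynomially faster than the earlier algorithm for every $t=n^\tau$ with $1/4<\tau<4/3$, even when that algorithm is given the recent bounds on matrix multiplication.

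We also show that $\MM(n,n,n/\sqrt t)$ is not the answer for small $t$, unless the $O(m^{9/5})$ bound of Alon, Yuster and Zwick for detecting a directed $9$-cycle can be improved polynomially. Under this assumption, finding a diamond takes time $\min(n^{9/4},\,n^{29/12}/t)/n^{o(1)}$, so our algorithm is optimal for $t\le n^{1/6}$ as well. The exact exponent for $n^{1/6}<t<n^{1/2}$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Finding a fixed small pattern in a large graph is a basic task in graph algorithms, and for the smallest patterns the fastest known method is a matrix product. The instances that force this cost may hide a single copy of the pattern. An algorithm is \emph{witness-sensitive} if it gets faster as the number $t$ of copies grows.

For triangles the dependence on $t$ is understood. Write $\MM(a,b,c)$ for the time to multiply an $a\times b$ matrix by a $b\times c$ matrix. Improving on T\v{e}tek~\cite{Tet22}, Censor-Hillel, Even and Vassilevska Williams~\cite{CEV24} obtained time $\tO(\MM(n,n,n/t))$. This is optimal under their Unbalanced Triangle Detection (UTD) Hypothesis, which says that detecting a triangle in a tripartite graph with parts of sizes $n,n,n^b$ requires time $\MM(n,n,n^b)/n^{o(1)}$.

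This paper concerns the induced diamond, a $K_4$ with one edge removed. It can be detected in time $\tO(n^\omega)$~\cite{VWWY15}, where $\omega$ is the matrix multiplication exponent. The first witness-sensitive algorithms designed for it are due to Censor-Hillel, Even, Vassilevska Williams and Wallheimer~\cite{CEVW26}. Let $\rmax$ be the size of the largest clique that contains three vertices of some induced diamond. They gave two algorithms, with running times
\begin{equation}\label{eq:old}
 \tO\bigl(\MM(n,n,n\sqrt{\rmax/t})\bigr)
 \qquad\text{and}\qquad
 \tO\bigl(\rmax(n/\rmax)^\omega+(n/\rmax)^3+n\rmax\bigr),
\end{equation}
and combined them into the bound $\tO(\min(n^{2.425}/t^{0.25}+n^2,\,n^\omega))$. They also proved that under the UTD Hypothesis, time $\MM(n,n,n/\sqrt t)/n^{o(1)}$ is necessary for every $t\le n^2/5$. Their first algorithm meets this lower bound when $\rmax$ is polylogarithmic. The natural question is therefore:
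\begin{center}
\emph{Can an induced diamond be found in time $\MM(n,n,n/\sqrt t)$ in every graph?}
\end{center}
We show that the answer is yes for $t\ge\sqrt n$, with the matrix multiplication exponents as they now stand. We show that it is no for $t=n^\tau$ with $0<\tau\le1/4$, unless a bound from 1997 for detecting directed cycles can be improved.

\subsection{Our Contribution}

We write $\hO(f)$ for a bound $O(n^\eps f)$ that holds for every fixed $\eps>0$. The exponents in our first theorem use the recent bound $\omega\le 9/4$~\cite{Ope26a} and its rectangular form~\cite{Uzn26}, stated below as Theorem~\ref{thm:rect}.

\begin{theorem}[Simplified]\label{thm:simple}
There is a randomized algorithm that, given an $n$-vertex graph with $t=n^\tau\ge1$ induced diamonds, finds one of them with high probability in time $\hO(n^{\gamma(\tau)})$, where
\[
\gamma(\tau)=\begin{cases}
 9/4 & \text{if } 0\le\tau\le 1/4,\\
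 29/12-2\tau/3 & \text{if } 1/4\le\tau\le 1/2,\\
 2-\tau/2+1/(4-2\tau) & \text{if } 1/2\le\tau\le 1,\\
 2 & \text{if } \tau\ge 1.
\end{cases}
\]
The algorithm does not need to know $t$.
\end{theorem}

For $\tau\ge1/2$, $\gamma(\tau)$ is the best known exponent for $\MM(n,n,n/\sqrt t)$. Lower bounds matching the known matrix multiplication exponents have recently been announced~\cite{Ope26b,Vas26} (see the account in~\cite{Lee26}). Given these, Theorem~\ref{thm:simple} is optimal under the UTD Hypothesis for all $\sqrt n\le t\le n^2/5$. None of our proofs uses these announcements.

Theorem~\ref{thm:simple} follows from a bound that holds whatever the matrix multiplication exponents are.

\begin{theorem}[Main Algorithm]\label{thm:main}
There is a randomized algorithm that, given an $n$-vertex graph with $t\ge1$ induced diamonds, finds one of them with high probability in time
\[
 \hO\Bigl(\MM(n,n,n/\sqrt t)+\max_{1\le k\le \ell\le n}\ \min\bigl\{\MM(n,n/k,n/\ell),\ n^3k^3\ell^2/t^3\bigr\}\Bigr).
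\]
This is at most $\hO(\MM(n,n,n/\sqrt t)+n^3/t^{7/4})$, and so it is $\hO(\MM(n,n,n/\sqrt t))$ for every $t\ge n^{4/7}$.
\end{theorem}

The same algorithm improves the first bound in~\eqref{eq:old}. Cliques of size up to $\sqrt t$ now cost nothing.

\begin{theorem}[Small Cliques]\label{thm:small}
With high probability, the algorithm of Theorem~\ref{thm:main} runs in time $\hO\bigl(\MM(n,n,n\cdot\max\{1/\sqrt t,\ \rmax/t\})\bigr)$.
\end{theorem}

Our second result concerns small $t$. Alon, Yuster and Zwick~\cite{AYZ97} detect a directed $9$-cycle in an $m$-edge graph in time $O(m^{9/5})$, and we know of no polynomially faster algorithm (see Section~\ref{sec:related}).

\begin{theorem}[Lower Bound from $9$-Cycles]\label{thm:lb}
Fix $0\le\tau<5/12$ and $\eta>0$. Suppose that a randomized algorithm, given any $n$-vertex graph with at least $n^\tau$ induced diamonds, finds one with probability at least $2/3$ in time
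\[
 O\bigl(n^{\min\{9/4,\ 29/12-\tau\}-\eta}\bigr).
\]
Then for some $\eps>0$, a directed $9$-cycle in an $m$-edge graph can be detected with high probability in time $O(m^{9/5-\eps})$.
\end{theorem}

Assume that no such $9$-cycle algorithm exists. Then Theorem~\ref{thm:simple} is optimal for $t\le n^{1/6}$: even $n^{1/6}$ witnesses give no polynomial speedup over a single one. Moreover, $2-\tau/2+1/(4-2\tau)<\min\{9/4,\,29/12-\tau\}$ for all $0<\tau\le1/4$, so time $\hO(\MM(n,n,n/\sqrt t))$ is unattainable in this range.

We do not determine the exponent for $1/6<\tau<1/2$. There our upper bound and the larger of the two lower bounds differ by less than $0.09$. Table~\ref{tab:comp} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
$\tau=\log_n t$ & $1/6$ & $1/4$ & $1/3$ & $1/2$ & $3/4$ & $1$ & $4/3$\\
\midrule
Upper bound~\eqref{eq:old} of \cite{CEVW26} & 2.250 & 2.250 & 2.223 & 2.170 & 2.098 & 2.039 & 2\\
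Upper bound of Theorem~\ref{thm:simple} & 2.250 & 2.250 & \textbf{2.194} & \textbf{2.083} & \textbf{2.025} & \textbf{2} & 2\\
\midrule
Lower bound of Theorem~\ref{thm:lb} & \textbf{2.250} & \textbf{2.167} & 2.083 & & & & \\
Lower bound of \cite{CEVW26} & 2.189 & 2.161 & 2.133 & 2.083 & 2.025 & 2 & 2\\
\bottomrule
\end{tabular}
\caption{Exponents of $n$, rounded. Every matrix product is evaluated with the exponents of Theorem~\ref{thm:rect}. The first row takes the better of the two bounds in~\eqref{eq:old} at the worst value of $\rmax$. Both lower bounds are conditional.}
\label{tab:comp}
\end{table}

\subsection{Technical Overview}

The \emph{chord} of a diamond is the edge between its two vertices of degree $3$. Let $X$ be the set of endpoints of chords, and let $s=\sqrt t$. As in~\cite{CEVW26}, if $|X|\ge s$ we sample about $n/s$ vertices and test all their neighborhoods in time $\MM(n,n,n/s)$. So assume $|X|<s$.

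\paragraph{Narrow chords.}
The sampling framework of~\cite{CEV24,CEV25} samples the four vertices of a diamond at rates $1/d_1,\dots,1/d_4$, with $d_1d_2d_3d_4\approx t$. The search in the sample costs a product involving only the three largest sets. Hence we reach the target time whenever no $d_i$ exceeds $s$. For the endpoints of the chord, $d_i\le|X|<s$. For the other two vertices, $d_i$ is at most the number of common neighbors of the chord. So the only difficulty comes from \emph{wide} chords, those with many more than $s$ common neighbors.

\paragraph{Wide chords.}
The common neighborhood of a wide chord has at most $t=s^2$ non-edges and fewer than $s$ vertices of $X$. This forces most of it to be a single clique. What we must find is then a \emph{conflict}: a maximal clique $C$ of size $r>s$ and a vertex outside it with $k\ge2$ neighbors in $C$. A conflict accounts for about $rk^2$ diamonds, so there are about $w=t/(rk^2)$ conflicts.

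Sampling finds a conflict in time $\MM(n,n/k,n/(kw))$, which is fast when $r$ is close to $s$. For larger $r$ we list all cliques of size about $r$ and scan the edges that leave them. The second algorithm of~\cite{CEVW26} bounds the number of cliques it scans by about $n^2/r^3$, using the fact that it stops at the first conflict. We prove this bound on the total number of such cliques, conflicts or not, by discarding $X$. This lets us subsample the scan and save a factor $kw$.

\paragraph{The lower bound.}
The hard case of $9$-cycle detection is a triangle problem in which one of the three bipartite graphs has degree $n^{1/4}$. We extend each edge of this sparse graph to a clique of size $n^{1/6}$, so that one triangle becomes $n^{1/6}$ diamonds. There are $n^{5/4}$ such cliques and only $O(n)$ new vertices to build them from, and they must create no diamond by themselves. We take them to be lines in $\F_q^3$ between random images of the endpoints, grouped so that no three directions in a group are collinear.

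\subsection{Related Work}\label{sec:related}

Induced diamond detection was studied by Kloks, Kratsch and M\"uller~\cite{KKM00}, Eisenbrand and Grandoni~\cite{EG04}, and Vassilevska Williams, Wang, Williams and Yu~\cite{VWWY15}. The closest work to ours is~\cite{CEVW26}. We take from it the two subroutines of Section~\ref{sec:prelim}, the case distinction on $|X|$, and the idea of treating large cliques separately by a girth argument. The split into narrow and wide chords, the subsampled scan and the lower bound are new. Our count of large cliques is a version of the bound for bipartite graphs without $4$- and $6$-cycles~\cite{dCS92}.

The matrix multiplication bounds we use appeared after~\cite{CEVW26}. OpenAI~\cite{Ope26a} proved $\omega\le9/4$, and Uzna\'nski~\cite{Uzn26} and Amanov, van den Berg and Zuiddam~\cite{AvdBZ26} gave rectangular versions.

For directed cycles of odd length $h$, the algorithm of Yuster and Zwick~\cite{YZ04}, as analyzed in~\cite{DVV21}, has exponent $\omega(h+1)/(2\omega+h-1)$ when $\omega\le 2h/(h-1)$. At $h=9$ and $\omega=9/4$ this is again $9/5$. For combinatorial algorithms, $9/5$ is optimal under the combinatorial clique hypothesis~\cite{LVW18}. Its optimality for all algorithms is an assumption that we do not derive from any other. Alman and Vassilevska Williams~\cite{AV26} recently refuted several hypotheses about sparse triangle problems. Their algorithm needs one part of the graph to be much smaller than the other two, which is not the case here. Theorem~\ref{thm:lb} itself is an unconditional reduction.

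Building cliques from lines with a restricted set of directions goes back to Ruzsa and Szemer\'edi~\cite{RS78}. Covering all pairs by the level sets of a quadratic function follows Alon, Moitra and Sudakov~\cite{AMS12}. Our level sets are the classical elliptic quadrics~\cite{Bos47}.

\subsection*{Roadmap}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:alg} describes the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:small}, apart from the case of wide chords, which occupies Section~\ref{sec:wide}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Appendix~\ref{app:time} derives Theorem~\ref{thm:simple}, and Appendix~\ref{app:missing} proves the tools.

\section{Preliminaries}\label{sec:prelim}

From now on, diamond means induced diamond. We work in the word RAM, and $G=(V,E)$ is given by its adjacency matrix. Logarithms are to base $2$, and $L=\lfloor2\log n\rfloor+1$ is the number of powers of two in $[1,n^2]$. The notations $\tO$ and $\tOm$ hide factors polylogarithmic in $n$. To \emph{sample at rate $p$} is to keep each element independently with probability $p$.

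\paragraph{Graph Notation.}
We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $N(e)$ for the set of common neighbors of the endpoints of an edge $e$. The two non-adjacent vertices of a diamond are its \emph{tips}. The diamonds with chord $e$ correspond to the non-adjacent pairs in $N(e)$.

Let $X$ be the set of endpoints of chords. Equivalently, $v\in X$ if and only if $G[N(v)]$ is not a disjoint union of cliques. A \emph{conflict} is a pair $(C,z)$ in which $C$ is a maximal clique, $z\notin C$, and $|N(z)\cap C|\ge2$.

\begin{observation}\label{obs:conflict}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $(C,z)$ is a conflict, then $N(z)\cap C\subseteq X$, and a diamond with three vertices in $C$ can be found in $O(n)$ time.
\item If two distinct maximal cliques share at least two vertices, then all their shared vertices are in $X$. Hence an edge $e$ with an endpoint outside $X$ lies in exactly one maximal clique, and this clique contains $N(e)$.
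\end{enumerate}
\end{observation}
\begin{proof}
For (a), some $a\in C$ is not adjacent to $z$, since $C$ is maximal. Any two vertices of $N(z)\cap C$ are the chord of a diamond with tips $a$ and $z$. For (b), apply (a) to one of the cliques and a vertex of the other that lies outside it.
\end{proof}

\paragraph{Matrix Multiplication.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over the rationals. We set $\MM(n^a,n^b,n^c)=n^{\omega(a,b,c)}$, with dimensions below $1$ rounded up to $1$. Matrices of $O(\log n)$-bit integers with these dimensions can be multiplied in time $\hO(\MM(n^a,n^b,n^c))$. The function $\omega(a,b,c)$ is symmetric, homogeneous and convex~\cite{LR83}. It is also nondecreasing and $1$-Lipschitz in each argument.

\begin{theorem}[{\cite[Corollary 1.2]{Uzn26}}]\label{thm:rect}
$\omega(1,1,x)=2$ for $0\le x\le1/2$, and $\omega(1,1,x)\le1+x+1/(4x)$ for $x\ge1/2$.
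\end{theorem}

The next claim says that among products of a given volume, the least balanced is the most expensive. The case $k=1$ is used in~\cite{CEV25,CEVW26}.

\begin{claim}\label{claim:balance}
Let $1\le k\le\ell\le n$ and $\Gamma\ge1$. If $d_1,d_2,d_3\in[1,\ell]$ and $d_1d_2d_3\ge k\ell/\Gamma$, then
\[
 \MM(n/d_1,n/d_2,n/d_3)\le\Gamma\cdot\MM(n,n/k,n/\ell).
\]
In particular, $\MM(n,n/k,n/\ell)\le\MM(n,n,n/(k\ell))$.
\end{claim}

\paragraph{Sampling.}
Items 1 and 3 below are the sampling lemma of~\cite[Lemma 22]{CEV25}. We also need item 2.

\begin{lemma}\label{lem:sample}
Let $h\le4$, and let $\TT\subseteq V_1\times\dots\times V_h$ be nonempty, where $|V_i|\le n^2$ for all $i$. There are powers of two $d_1,\dots,d_h\ge 1$ with the following properties.
\begin{enumerate}[nosep]
\item $d_1\cdots d_h\ge|\TT|/(2L)^h$.
\item For each $i$, there are $d_i$ tuples in $\TT$ that agree in their first $i-1$ coordinates and have distinct $i$-th coordinates.
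\item If the sets $R_i\subseteq V_i$ are sampled independently at rates $1/d_i$, then $R_1\times\dots\times R_h$ meets $\TT$ with probability at least $(1-1/e)^h$.
\end{enumerate}
\end{lemma}

\paragraph{Two Subroutines.}
Both are variants of subroutines in~\cite{CEVW26}, which in turn build on~\cite{KKM00,VWWY15}. Both are correct with high probability. Appendix~\ref{app:missing} proves them, together with Claim~\ref{claim:balance} and Lemma~\ref{lem:sample}.

\begin{lemma}[Neighborhood Test]\label{lem:nbr}
There is a randomized algorithm that takes $S\subseteq V$ and runs in time $\hO(\MM(n,n,|S|))$. If $S\cap X\ne\emptyset$, it returns a diamond. Otherwise it returns, for each $v\in S$, all maximal cliques that contain $v$. These have total size $O(n|S|)$.
\end{lemma}

\begin{lemma}[Colorful Search]\label{lem:color}
There is a randomized algorithm that takes four disjoint vertex sets of sizes $n_1\ge n_2\ge n_3\ge n_4$ and finds a diamond with one vertex in each set, if there is one. It runs in time $\hO(\MM(n_1,n_2,n_3))$.
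\end{lemma}

\section{The Algorithm}\label{sec:alg}

The algorithm consists of three \emph{trials}. The parameters of each trial are powers of two in $[1,n^2]$.

\begin{description}
\item[$\Test(d)$.] Sample $S\subseteq V$ at rate $1/d$ and run the neighborhood test on $S$.

\item[$\Sample(d_1,d_2,d_3,d_4)$.] Sample $R_1,\dots,R_4\subseteq V$ independently at rates $1/d_1,\dots,1/d_4$. Give each vertex a uniformly random color in $\{1,2,3,4\}$, and let $U_i$ be the set of vertices of $R_i$ that have color $i$. Run the colorful search on $U_1,\dots,U_4$.

\item[$\Scan(r,k,d_1,d_2)$.] \leavevmode
\begin{enumerate}[nosep]
\item Sample $S\subseteq V$ at rate $\min\{1,10\log n/r\}$ and run the neighborhood test on $S$. If it returns a diamond, stop. Otherwise keep the returned cliques whose size is in $[r,2r)$, and remove duplicates by sorting.
\item Independently, sample these cliques at rate $1/d_1$, a set $Z\subseteq V$ at rate $1/d_2$, and a set $U\subseteq V$ at rate $1/k$. For each $v\in U$, build the list $N(v)\cap Z$.
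\item For each sampled clique $C$, go through the lists of the vertices of $C\cap U$. If some $z\notin C$ appears twice, return the diamond given by the conflict $(C,z)$.
\end{enumerate}
\end{description}

We run $O(\log n)$ independent copies of every trial with every choice of parameters. Alongside them we test uniformly random quadruples of vertices. All these executions are interleaved step by step. We check each returned quadruple and stop at the first diamond.

A trial \emph{succeeds in time $T$} if, for some choice of its parameters, it returns a diamond within time $T$ with probability $\Omega(1)$. There are $\tO(1)$ executions. So if any trial succeeds in time $T$, then with high probability the algorithm finds a diamond in time $\tO(T)$.

Random quadruples find a diamond with high probability in time $\tO(n^4/t)$, which is $\tO(n^2)$ if $t>n^2$. From now on we assume $1\le t\le n^2$, and we put $s=\sqrt t\le n$. An edge $e$ is \emph{wide} if $|N(e)|\ge8s$, and \emph{narrow} otherwise. The analysis rests on two propositions.

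\begin{proposition}[Narrow Chords]\label{prop:narrow}
Suppose that $|X|<s$ and that at least $t/2$ diamonds have a narrow chord. Then $\Sample$ succeeds in time $\hO(\MM(n,n,n/s))$.
\end{proposition}

\begin{proposition}[Wide Chords]\label{prop:wide}
Suppose that $|X|<s$ and that at least $t/2$ diamonds have a wide chord. Then there are integers $2\le k\le\ell\le n$ with $k\ell=\tOm(t/\rmax)$ such that both of the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $\Sample$ succeeds in time $\hO(n^2+\MM(n,n/k,n/\ell))$.
\item $\Scan$ succeeds in time $\hO(\MM(n,n,n/s)+n^3k^3\ell^2/t^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small} using Propositions~\ref{prop:narrow} and~\ref{prop:wide}]
Suppose first that $|X|\ge s$, and let $d$ be the largest power of two with $d\le s$. In $\Test(d)$, the set $S$ meets $X$ with probability at least $1-1/e$, and it has size $\tO(n/s)$ with high probability. So this trial succeeds in time $\hO(\MM(n,n,n/s))$.

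If $|X|<s$, one of the two propositions applies. Since $\MM(n,n,n/s)\ge n^2$, this proves the first bound of Theorem~\ref{thm:main}.

For the second bound, fix $k\le\ell$. If $k\ell\ge s$, then $\MM(n,n/k,n/\ell)\le\MM(n,n,n/s)$ by Claim~\ref{claim:balance}. If $k\ell<s$, then $k^3\ell^2\le(k\ell)^{5/2}<t^{5/4}$, so $n^3k^3\ell^2/t^3<n^3/t^{7/4}$. The last quantity is at most $n^2$ when $t\ge n^{4/7}$.

For Theorem~\ref{thm:small}, use part (a) of Proposition~\ref{prop:wide}. By Claim~\ref{claim:balance},
\[
 \MM(n,n/k,n/\ell)\le\MM(n,n,n/(k\ell))=\tO\bigl(\MM(n,n,n\rmax/t)\bigr).\qedhere
\]
\end{proof}

\subsection{Detecting Diamonds with Narrow Chords}

The following claim is used for both kinds of chords.

\begin{claim}\label{claim:trial}
Let $d_1,\dots,d_4\le n$, and let $d'\le d''\le d'''$ be the three smallest of them. Suppose that with probability $\Omega(1)$ some tuple in $R_1\times\dots\times R_4$ induces a diamond. Then $\Sample$ succeeds in time $\hO(n^2+\MM(n/d',n/d'',n/d'''))$.
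\end{claim}
\begin{proof}
The coloring is independent of the sets $R_i$, so such a tuple lies in $U_1\times\dots\times U_4$ with probability $4^{-4}$. With high probability $|U_i|=\tO(n/d_i)$ for every $i$. Now apply Lemma~\ref{lem:color}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Write each diamond with a narrow chord as a tuple $(v_1,v_2,a,b)$ whose chord is $v_1v_2$. Apply Lemma~\ref{lem:sample} to this set of at least $t/2$ tuples. By item 2, we have $d_1,d_2\le|X|<s$. Also $d_3,d_4<8s$, because both tips lie in $N(v_1v_2)$. Thus every $d_i$ is at most $\ell=\min\{8s,n\}$, and $s\le\ell\le 8s$.

By item 1, the product of the three smallest $d_i$ is $\tOm(t/\ell)=\tOm(\ell)$. By item 3, Claim~\ref{claim:trial} applies. Claim~\ref{claim:balance} with $k=1$ bounds the running time by $\hO(\MM(n,n,n/\ell))\le\hO(\MM(n,n,n/s))$.
\end{proof}

\section{Detecting Diamonds with Wide Chords}\label{sec:wide}

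In this section we prove Proposition~\ref{prop:wide}, and we assume its hypotheses throughout. Let $\CC_r$ be the family of maximal cliques whose size is in $[r,2r)$. We need two structural lemmas. The first supplies many similar conflicts.

\begin{lemma}\label{lem:conflicts}
There are powers of two $r,k$ and an integer $w\ge1$ with the following properties, where $\ell=kw$.
\begin{enumerate}[nosep]
\item There are at least $w$ conflicts $(C,z)$ with $C\in\CC_r$ and $|N(z)\cap C|\ge k$.
\item $2\le k\le\ell\le 2s<r\le\rmax$.
\item $rk\ell\ge t/(16L^2)$.
\end{enumerate}
\end{lemma}

The second shows that large cliques are few and that few edges leave them.

\begin{lemma}\label{lem:cliques}
Let $r>2s$.
\begin{enumerate}[nosep]
\item Every $C\in\CC_r$ has $|C\setminus X|>r/2$.
\item Two distinct members of $\CC_r$ share at most one vertex.
\item $|\CC_r|\le8n/r+8n^2/r^3$.
\item $\sum_{C\in\CC_r}\sum_{v\in C}\deg(v)=O(n^2+n^3/r^3)$.
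\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:wide} using Lemmas~\ref{lem:conflicts} and~\ref{lem:cliques}]
Take $r,k,w,\ell$ from Lemma~\ref{lem:conflicts}. Items 2 and 3 give $\ell\le n$ and $k\ell=\tOm(t/\rmax)$. Fix exactly $w$ conflicts as in item 1. For each of them, fix exactly $k$ vertices of $N(z)\cap C$ and call these its \emph{marked} vertices.

\emph{Part (a).} Let $\TT$ be the set of triples $(v_1,v_2,z)$ such that $(C,z)$ is a fixed conflict and $v_1\ne v_2$ are two of its marked vertices. By Lemma~\ref{lem:cliques}(2), the pair $v_1,v_2$ determines $C$. So $|\TT|=wk(k-1)\ge k\ell/2$. Each coordinate takes at most $kw=\ell$ values on $\TT$. Lemma~\ref{lem:sample} therefore gives $d_1,d_2,d_3\le\ell$ with $d_1d_2d_3=\tOm(k\ell)$, such that $R_1\times R_2\times R_3$ contains a triple of $\TT$ with probability $\Omega(1)$.

Put $d_4=r$. Given a sampled triple $(v_1,v_2,z)$ with clique $C$, the set $R_4$ contains some $a\in C\setminus X$ with probability at least $1-e^{-1/2}$, by Lemma~\ref{lem:cliques}(1). By Observation~\ref{obs:conflict}(a), $a$ is not adjacent to $z$. So $\{v_1,v_2,z,a\}$ is a diamond.

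Since $r>\ell$, the three smallest parameters are $d_1,d_2,d_3$. Claims~\ref{claim:trial} and~\ref{claim:balance} give the running time $\hO(n^2+\MM(n,n/k,n/\ell))$.

\emph{Part (b).} Apply Lemma~\ref{lem:sample} to the fixed conflicts, viewed as a subset of $\CC_r\times V$. Here $|\CC_r|\le n^2$ by Lemma~\ref{lem:cliques}(2). We obtain $d_1,d_2$ with $d_1d_2=\tOm(w)$. Consider $\Scan(r,k,d_1,d_2)$.

With high probability, $S$ has size $\tO(n/r)$ and meets every member of $\CC_r$. Then Step 1 takes time $\hO(\MM(n,n,n/r))\le\hO(\MM(n,n,n/s))$, and it returns either a diamond or the whole family $\CC_r$. Assume the latter.

With probability $\Omega(1)$, Step 2 samples both the clique and the vertex of some fixed conflict. Split the marked vertices of this conflict into two halves. The set $U$ meets both halves with probability at least $(1-e^{-1/2})^2$, and in that case Step 3 returns a diamond.

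Step 2 takes time $O(n^2)$. In Step 3, a clique $C$ costs $O(|C|)$ plus the total length of the lists that are read. By independence and Lemma~\ref{lem:cliques}, the expected time of Step 3 is
\[
 O\Bigl(\sum_{C\in\CC_r}|C|+\frac1{kd_1d_2}\sum_{C\in\CC_r}\sum_{v\in C}\deg(v)\Bigr)
 =\tO\Bigl(n^2+\frac{n^3}{r^3\ell}\Bigr)
 =\tO\Bigl(n^2+\frac{n^3k^3\ell^2}{t^3}\Bigr).
\]
The last equality uses $1/r=\tO(k\ell/t)$. By Markov's inequality, stopping Step 3 after a large constant times this bound loses at most half of the success probability.
\end{proof}

\subsection{From Wide Chords to Conflicts}

\begin{claim}\label{claim:wideclique}
Every wide edge $e$ lies in a maximal clique $C(e)$ with $|C(e)|\ge|N(e)|/2\ge4s$.
\end{claim}
\begin{proof}
Let $e=v_1v_2$ and $\mu=|N(e)|\ge8s$. The set $N(e)$ contains at most $t\le\mu^2/64$ non-adjacent pairs, and $|N(e)\setminus X|\ge7\mu/8$. By averaging, some $a\in N(e)\setminus X$ belongs to at most $2(\mu^2/64)/(7\mu/8)=\mu/28$ of these pairs.

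Since $a\notin X$, Observation~\ref{obs:conflict}(b) shows that the edge $av_1$ lies in a maximal clique that contains all common neighbors of $a$ and $v_1$. This clique contains $v_2$ and $N(e)\cap N[a]$. So it has at least $27\mu/28$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conflicts}]
Consider a diamond with a wide chord $e$. Its tips are non-adjacent, so one of them, say $z$, lies outside $C=C(e)$. Then $(C,z)$ is a conflict, and both endpoints of $e$ are in $N(z)\cap C$. Given $C$, $z$ and $e$, the other tip can be chosen in at most $|N(e)|\le2|C|$ ways. Therefore
\[
 \frac t2\le\sum_{(C,z)}\binom{|N(z)\cap C|}{2}\cdot2|C|\le\sum_{(C,z)}|N(z)\cap C|^2\,|C|,
\]
where the sums are over conflicts with $|C|\ge4s$.

Group these conflicts by the powers of two $r,k$ for which $|C|\in[r,2r)$ and $|N(z)\cap C|\in[k,2k)$. There are at most $L^2$ groups, so one of them contributes at least $t/(2L^2)$ to the last sum. Each of its terms is less than $8k^2r$. Hence this group has at least
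\[
 w=\Bigl\lceil\frac{t}{16L^2k^2r}\Bigr\rceil
\]
conflicts. This proves items 1 and 3.

For item 2, $|C|\ge4s$ gives $r>2s$, and the definition of a conflict gives $k\ge2$. Observation~\ref{obs:conflict}(a) gives $r\le\rmax$ and $k\le|X|<s$. Finally, $\ell=kw\le k+t/r\le2s$.
\end{proof}

\subsection{Counting the Large Cliques}

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
Item 1 holds because $|X|<s<r/2$.

For item 2, suppose that distinct $C,C'\in\CC_r$ share two vertices $v_1,v_2$. By Observation~\ref{obs:conflict}(b), $C\cap C'\subseteq X$. So every $z\in C'\setminus X$ forms a conflict with $C$, and therefore has no neighbor in $C\setminus X$. Then $v_1v_2$ is the chord of at least $|C\setminus X|\cdot|C'\setminus X|>r^2/4>t$ diamonds, a contradiction.

For item 3, let $N=|\CC_r|$ and let $D(v)$ be the number of members of $\CC_r$ that contain $v$. Fix $C\in\CC_r$. By item 2, each $v\in C$ has at least $(D(v)-1)(r-1)$ neighbors outside $C$. By Observation~\ref{obs:conflict}(a),
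\begin{equation}\label{eq:one}
 \text{every $z\notin C$ has at most one neighbor in $C\setminus X$.}
\end{equation}
Hence $\sum_{v\in C\setminus X}(D(v)-1)\le n/(r-1)\le2n/r$. Summing over $C$ gives
\[
 \sum_{v\notin X}D(v)^2=\sum_{C\in\CC_r}\ \sum_{v\in C\setminus X}D(v)\le N\,(2r+2n/r).
\]
By item 1, $\sum_{v\notin X}D(v)\ge Nr/2$. By Cauchy--Schwarz the left-hand side is therefore at least $N^2r^2/(4n)$. Rearranging proves item 3.

For item 4, \eqref{eq:one} gives $\sum_{v\in C\setminus X}\deg(v)\le|C|^2+n$. By item 2, $\sum_C|C|^2=O(n^2)$, and by item 3, $nN=O(n^2+n^3/r^3)$. It remains to account for the vertices of $X$. By item 2, each of them lies in at most $2n/r$ members of $\CC_r$. So together they contribute at most $|X|\cdot(2n/r)\cdot n\le n^2$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. The reduction passes through the following problem. An instance of \emph{sparse-side triangle detection} is a tripartite graph with parts $A,B,Z$, each of size at most $n$, in which the bipartite graph $F$ between $A$ and $B$ has maximum degree at most $n^{1/4}$. The task is to decide whether it contains a triangle. Matrix multiplication takes time $\hO(n^{9/4})$, and so does testing every edge of $F$ against every vertex of $Z$.

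\begin{lemma}\label{lem:cycle}
Let $0<\eta\le1/4$. If sparse-side triangle detection can be solved with high probability in time $\tO(n^{9/4-\eta})$, then a directed $9$-cycle can be detected with high probability in time $\tO(m^{9/5-\eta/13})$.
\end{lemma}

\begin{lemma}[Extending Edges to Cliques]\label{lem:extend}
Let $F$ be a bipartite graph with sides $A,B$ of size at most $n$ and maximum degree at most $n^{1/4}$. In time $O(n^2)$ we can sample a subgraph $F'\subseteq F$ and a graph $H$ on $A\sqcup B\sqcup W$, where $|W|=O(n)$, such that:
\begin{enumerate}[nosep]
\item $H[A\cup B]=F'$, and the endpoints of every edge of $F'$ have at least $n^{1/6}$ common neighbors in $W$;
\item $H$ contains no diamond;
\item each edge of $F$ belongs to $F'$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb} using Lemmas~\ref{lem:cycle} and~\ref{lem:extend}]
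An algorithm that satisfies the hypothesis for some $\tau<1/6$ also satisfies it for $\tau=1/6$. So we may assume $\tau\ge1/6$. We may also decrease $\eta$ so that $\eta\le5/12-\tau\le1/4$. The assumed running time is then $O(n^{29/12-\tau-\eta})$, and this exponent is at least $2$.

Take an instance of sparse-side triangle detection, and apply Lemma~\ref{lem:extend} to $F$. Let $K$ be a constant with $|V(H)|+2n\le Kn$, and let $u=\lceil Kn^{\tau-1/6}\rceil$. For large $n$ we have $u\le n$. Partition $Z$ into sets $Z_1,\dots,Z_u$ of size at most $\lceil n/u\rceil$. Form $G_i$ by adding to $H$ a set of $u$ copies of each $z\in Z_i$. Each copy is adjacent exactly to the neighbors of $z$ in $A\cup B$. Then $G_i$ has at most $Kn$ vertices.

If the instance has no triangle, then no copy lies in a triangle of $G_i$. Every vertex of a diamond lies in a triangle, and $H$ has no diamond. So no $G_i$ has a diamond.

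Suppose instead that $abz$ is a triangle with $z\in Z_i$. With probability at least $1/2$ we have $ab\in F'$. In that case every common neighbor of $a$ and $b$ in $W$ and every copy of $z$ are the tips of a diamond with chord $ab$. So $G_i$ has at least $n^{1/6}u\ge(Kn)^\tau$ diamonds.

We run the assumed algorithm on each $G_i$ for its allotted time, and report a triangle if it outputs a diamond. This never reports a triangle wrongly, and it detects an existing one with probability at least $1/3$. It takes time $u\cdot O(n^{29/12-\tau-\eta})=O(n^{9/4-\eta})$. Repeat it $O(\log n)$ times and apply Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{From $9$-Cycles to Triangles}

The first two steps below are the algorithm of~\cite{AYZ97}, with its degree threshold split into two.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
We use color-coding~\cite{AYZ95}. Assign each vertex to one of nine layers $V_0,\dots,V_8$ at random, and keep only the edges from $V_i$ to $V_{i+1}$, with indices modulo $9$. A given $9$-cycle survives with constant probability, and in the layered graph every closed walk of length $9$ is a cycle. So it suffices to treat a layered graph and to repeat $O(\log m)$ times.

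Let $\eps=\eta/13$, $\Delta=m^{1/5+\eps}$ and $\delta=m^{1/5-4\eps}$. The degree of a vertex is the sum of its in-degree and out-degree in the layered graph, before any deletions.

\emph{High degrees.} At most $2m/\Delta$ vertices have degree above $\Delta$. For each of them, a search through the layers decides in time $O(m)$ whether it lies on a $9$-cycle. This takes time $O(m^{9/5-\eps})$. Delete these vertices.

\emph{Low degrees.} List all paths with four edges. There are at most $m\Delta^3=m^{8/5+3\eps}\le m^{9/5-\eps}$ of them. List also all paths with five edges whose second vertex has degree below $\delta$. Choosing the second edge first shows that there are at most $m\delta\Delta^3=m^{9/5-\eps}$ of these. Sort both lists by endpoints. This detects every remaining $9$-cycle through a vertex of degree below $\delta$. Delete these vertices as well.

\emph{The remaining graph.} At most $n=\lceil2m^{4/5+4\eps}\rceil$ vertices remain, and each has degree at most $\Delta\le n^{1/4}$. Let $A,B,Z$ be what remains of $V_0,V_1,V_5$, and let $F$ consist of the edges from $A$ to $B$. Using the list of paths, join $b\in B$ to $z\in Z$ if there is a path with four edges from $b$ to $z$. Join $z\in Z$ to $a\in A$ if there is such a path from $z$ to $a$.

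Every triangle in this instance comes from a $9$-cycle, and every remaining $9$-cycle gives a triangle. The instance is solved in time
\[
 \tO(n^{9/4-\eta})\le\tO(m^{9/5+9\eps-4\eta/5})\le\tO(m^{9/5-\eps}).\qedhere
\]
\end{proof}

\subsection{Extending Edges to Cliques}

Let $q$ be an odd prime and let $\nu$ be a non-square in $\F_q$. Define $\varphi:\F_q^3\to\F_q$ by $\varphi(x)=x_1^2-\nu x_2^2+x_3$. It takes each value exactly $q^2$ times.

\begin{claim}\label{claim:cap}
No three distinct collinear points of $\F_q^3$ have the same value of $\varphi$.
\end{claim}
\begin{proof}
Let $y\ne0$. The polynomial $\lambda\mapsto\varphi(x+\lambda y)$ has degree at most $2$. Its quadratic coefficient $y_1^2-\nu y_2^2$ vanishes only if $y_1=y_2=0$, and then its linear coefficient is $y_3\ne0$. So it is not constant, and it takes each value at most twice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
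Let $d=n^{1/4}$ and $r=\lceil n^{1/6}\rceil$, and choose a prime $q$ with $4n^{5/24}\le q\le8n^{5/24}$. Then $r+2\le q$, so $\Lambda=\{2,\dots,r+1\}$ is a set of $r$ elements of $\F_q\setminus\{0,1\}$. Let $W=\F_q\times\Lambda\times\F_q^3$. Its size is $rq^4=O(n)$.

\emph{The construction.} Choose a uniformly random map $f:A\cup B\to\F_q^3$. For an edge $e=ab$ of $F$, with $a\in A$ and $b\in B$, define its \emph{direction} $y_e=f(b)-f(a)$ and the sets
\[
 W_e=\bigl\{(\varphi(y_e),\ \lambda,\ f(a)+\lambda y_e):\lambda\in\Lambda\bigr\},
 \qquad K_e=\{a,b\}\cup W_e.
\]
We discard $e=ab$ if either of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item Some other edge $a'b'$ of $F$ has $f(a')=f(a)$ and $f(b')=f(b)$.
\item Some edges $ab'$ and $a'b$ of $F$, both different from $e$, have $W_{ab'}\cap W_{a'b}\ne\emptyset$.
\end{enumerate}
Let $F'$ consist of the remaining edges, and let $H$ be the union of the cliques on the sets $K_e$ for $e\in F'$. Item 1 is immediate. By sorting, we check (i) in total time $\tO(nd)$ and (ii) in time $\tO(dr)$ per edge. The cliques have $O(ndr^2)$ edges in all. So the construction takes time $O(n^2)$.

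\emph{Proof of item 3.} Fix $e=ab$. Another edge causes (i) with probability $q^{-3}$ if it shares an endpoint with $e$, and with probability $q^{-6}$ otherwise.

For (ii), fix the edges $ab'$ and $a'b$ and a value $\lambda\in\Lambda$. The vertices $a,b',a',b$ are distinct, so the pairs $(f(a),y_{ab'})$ and $(f(a'),y_{a'b})$ are independent and uniform. Hence the elements of $W_{ab'}$ and $W_{a'b}$ with middle coordinate $\lambda$ are independent and uniform in $\F_q\times\{\lambda\}\times\F_q^3$. They coincide with probability $q^{-4}$. Altogether, $e$ is discarded with probability at most
\[
 \frac{2d}{q^3}+\frac{nd}{q^6}+\frac{d^2r}{q^4}\le\frac1{32}+\frac1{4096}+\frac1{128}<\frac12.
\]

\emph{Proof of item 2.} Give each vertex of $H$ a \emph{level} and a \emph{position}. A vertex $a\in A$ has level $0$ and position $f(a)$. A vertex $b\in B$ has level $1$ and position $f(b)$. A vertex $(c,\lambda,p)\in W$ has level $\lambda$ and position $p$. For $e=ab$, the set $K_e$ has exactly one vertex of each level $\lambda\in\{0,1\}\cup\Lambda$, and its position is $f(a)+\lambda y_e$. So two vertices of $K_e$ determine $f(a)$ and $f(b)$, and so does one vertex together with $y_e$. By (i), they then determine $e$ among the edges of $F'$. In particular, each edge of $H$ lies in exactly one $K_e$.

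We claim that every triangle $u_1u_2u_3$ of $H$ lies in a single $K_e$. Suppose not. Then its edges $u_iu_j$ lie in cliques $K_{e_{ij}}$ for three distinct edges $e_{12},e_{23},e_{13}\in F'$. The levels $\lambda_1,\lambda_2,\lambda_3$ of its vertices are distinct, so at least one vertex is in $W$.

If exactly one vertex is in $W$, the other two form an edge $ab\in F'$. The third vertex then lies in $W_{ab'}\cap W_{a'b}$ for two edges different from $ab$. By (ii), $ab$ would have been discarded.

If at least two vertices are in $W$, their first coordinates show that $\varphi(y_{e_{12}})=\varphi(y_{e_{23}})=\varphi(y_{e_{13}})$. Summing the differences of positions around the triangle gives
\[
 (\lambda_2-\lambda_1)\,y_{e_{12}}+(\lambda_3-\lambda_2)\,y_{e_{23}}+(\lambda_1-\lambda_3)\,y_{e_{13}}=0.
\]
The coefficients are nonzero and sum to zero, so the three directions are collinear points of $\F_q^3$. They are distinct, since any two of the three cliques share a vertex, and a vertex and a direction determine the edge. This contradicts Claim~\ref{claim:cap} and proves the claim.

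Finally, the two triangles of a diamond share an edge, so they would lie in the same clique $K_e$. This is impossible, because the tips are not adjacent.
\end{proof}

\appendix

\section{Obtaining the Running Time in Theorem~\ref{thm:simple}}\label{app:time}

Write $t=n^\tau$, $k=n^\kappa$ and $\ell=n^\lambda$. By Theorem~\ref{thm:rect}, the first term in Theorem~\ref{thm:main} has exponent at most $\beta(\tau)$, where $\beta(\tau)=2-\tau/2+1/(4-2\tau)$ for $\tau\le1$ and $\beta(\tau)=2$ for $\tau\ge1$. The second term has exponent
\[
 \sigma(\tau)=\max_{0\le\kappa\le\lambda\le1}\ \min\bigl\{\omega(1,1-\kappa,1-\lambda),\ 3-3\tau+3\kappa+2\lambda\bigr\}.
\]

\begin{claim}\label{claim:line}
If $0\le\kappa\le\lambda\le1$, $0\le\theta\le3/4$ and $3\kappa+2\lambda\ge\theta$, then $\omega(1,1-\kappa,1-\lambda)\le9/4-2\theta/7$.
\end{claim}
\begin{proof}
Scaling $(\kappa,\lambda)$ down can only increase the left-hand side, so assume $3\kappa+2\lambda=\theta$. Then $(\kappa,\lambda)$ lies in the triangle with corners $(0,0)$, $(0,3/8)$ and $(3/20,3/20)$. The function $\omega(1,1-\kappa,1-\lambda)+\frac27(3\kappa+2\lambda)$ is convex, so it suffices to bound it by $9/4$ at the corners. By Theorem~\ref{thm:rect} and homogeneity, its values there are
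\[
 \omega(1,1,1)\le\tfrac94,\qquad
 \omega\bigl(1,1,\tfrac58\bigr)+\tfrac3{14}\le\tfrac{81}{40}+\tfrac3{14}<\tfrac94,\qquad
 \tfrac{17}{20}\,\omega\bigl(1,1,\tfrac{20}{17}\bigr)+\tfrac3{14}\le\tfrac{3249}{1600}+\tfrac3{14}<\tfrac94.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Both $\beta(\tau)$ and $\sigma(\tau)$ are at most $9/4$, which settles $\tau\le1/4$. For $\tau\ge4/7$, Theorem~\ref{thm:main} gives the exponent $\beta(\tau)=\gamma(\tau)$.

Let $1/4\le\tau\le4/7$ and put $\theta=\frac73(\tau-\frac14)\in[0,3/4]$. If $3\kappa+2\lambda\le\theta$, the second entry of the minimum is at most $3-3\tau+\theta=29/12-2\tau/3$. Otherwise, by Claim~\ref{claim:line}, the first entry is at most $9/4-2\theta/7=29/12-2\tau/3$. Hence $\sigma(\tau)\le29/12-2\tau/3$.

This line meets $\beta$ at $\tau=1/2$, where both equal $25/12$. The slope of $\beta$ is always at least $-3/8$. So the line is the larger of the two for $\tau\le1/2$ and the smaller for $\tau\ge1/2$. In both cases the larger one is $\gamma(\tau)$.
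\end{proof}

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Claim~\ref{claim:balance}]
Let $x_i=\log_nd_i$, $\kappa=\log_nk$ and $\lambda=\log_n\ell$. Move the $x_i$ within $[0,\lambda]$ until their sum is exactly $\kappa+\lambda$. If this requires lowering them, $\omega(1-x_1,1-x_2,1-x_3)$ does not decrease. If it requires raising them, the total change is at most $\log_n\Gamma$, so this exponent decreases by at most $\log_n\Gamma$.

The vertices of the polytope $\{x\in[0,\lambda]^3:x_1+x_2+x_3=\kappa+\lambda\}$ are the permutations of $(0,\kappa,\lambda)$. The inequality now follows from convexity and symmetry. For the last statement, apply it to $(d_1,d_2,d_3)=(1,k,\ell)$, with $1$ and $\min\{k\ell,n\}$ in the roles of $k$ and $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We use induction on $h$, the case $h=0$ being trivial. Consider the prefixes of length $h-1$ of the tuples in $\TT$. Group them by the power of two $d$ for which the number of extensions to a tuple of $\TT$ lies in $[d,2d)$. Some group $\TT'$, with value $d_h$, accounts for at least $|\TT|/L$ tuples. Hence $|\TT'|\ge|\TT|/(2Ld_h)$. Take $d_1,\dots,d_{h-1}$ from the induction hypothesis for $\TT'$. Items 1 and 2 follow.

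With probability at least $(1-1/e)^{h-1}$, some prefix in $\TT'$ is sampled. Fix one. It has at least $d_h$ extensions, and $R_h$ is independent of the other sets. So $R_h$ contains an extension with probability at least $1-(1-1/d_h)^{d_h}\ge1-1/e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nbr}]
Give each vertex an independent uniform weight in $\{1,\dots,n^{10}\}$. For $v\in S$ and $a\in N(v)$, let $Q(v,a)=N(v)\cap N[a]$. Two products of an $|S|\times n$ matrix by an $n\times n$ matrix give the size and the total weight of every $Q(v,a)$. With high probability, for every $v$, distinct sets $Q(v,a)$ have distinct weights. Sorting by weight then partitions $N(v)$ into classes, where $a$ and $a'$ share a class if and only if $Q(v,a)=Q(v,a')$.

The class of $a$ is contained in $Q(v,a)$. Equality holds for all $a\in N(v)$ if and only if $G[N(v)]$ is a disjoint union of cliques, that is, if and only if $v\notin X$. We test this by comparing sizes. If $v\notin X$, the maximal cliques through $v$ are the classes with $v$ added (or $\{v\}$, if $v$ is isolated).

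If we find some $v\in X$, then a component of $G[N(v)]$ is not a clique. A breadth-first search from one of its vertices that is not adjacent to all the others finds an induced path on three vertices, in time $O(n^2)$. This path and $v$ form a diamond.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Call a quadruple \emph{colorful} if it has one vertex in each of the four sets. For an edge between two of the sets, multiply its numbers of common neighbors in the other two sets. Sum these products over all such edges. The sum counts each colorful $K_4$ six times, each colorful diamond once, and nothing else. So its parity is the parity of the number of colorful diamonds. Computing it takes twelve matrix products, each in time $\hO(\MM(n_1,n_2,n_3))$.

Keep each vertex with probability $1/2$. The parity in the remaining graph is a multilinear polynomial over $\F_2$ in the indicators of the kept vertices. If a colorful diamond exists, this polynomial is nonzero of degree $4$, and so it equals $1$ with probability at least $1/16$. Thus $O(\log n)$ repetitions decide whether a colorful diamond exists.

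To find one, split each set into two halves, test the $16$ combinations, and recurse on a positive one. The recursion has depth $O(\log n)$.
\end{proof}

\end{document}
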